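\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{assumption*}{Assumption}
\newtheorem*{model*}{Model RH problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ord}{\mathrm O}
\newcommand{\as}{\mathrm{as}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

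\begin{document}
\title[NLS with step-like background: uniform asymptotics]{The focusing NLS equation with step-like oscillating background: uniform asymptotics on the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation with initial data that join two colliding plane waves. Boutet de Monvel, Lenells and Shepelsky proved that a genus $2$ sector can branch off from the plane wave sector, and they described five scenarios for the remaining sectors. We construct the $g$-function on every ray and prove one asymptotic formula that is uniform in $x\in\R$, across all sectors and all transition zones. It is the finite-gap formula, with phases corrected by an explicit Gamma factor. Under a non-resonance assumption which allows solitons, the error is $\ord(t^{-1/3})$ in four of the five scenarios and $\ord(t^{-1/4})$ in the remaining one. Unequal amplitudes are covered outside a null set. The error estimate rests on a maximum principle instead of small-norm theory.
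\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the large time behavior of solutions of the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
\ii q_t+q_{xx}+2|q|^2q=0,\qquad x\in\R,\quad t\geq0,
\end{equation}
whose initial data are plane waves outside a compact set:
\begin{equation}\label{data}
q(x,0)=A_j\ee^{\ii\phi_j}\ee^{-2\ii B_jx}\quad\text{for }(-1)^jx>C,\qquad j=1,2.
\end{equation}
Here $A_j>0$, and we treat the shock case $B_1<B_2$. After a Galilean transformation, $B_2=-B_1=B>0$. The half-plane $t>0$ splits into sectors according to the value of $\xi=x/t$, and in each sector $q$ is described by theta functions of a certain genus. Our aim is a description that remains valid at the boundaries of the sectors.

\subsection{Previous work}
The problem has been studied with Riemann--Hilbert (RH) methods, namely the steepest descent method \cite{DZ93} and the $g$-function mechanism \cite{DVZ94}. Buckingham and Venakides \cite{BV07} considered the symmetric case $A_1=A_2=A$, and the case $A_1=0$ is treated in \cite{BKS11}. Boutet de Monvel, Lenells and Shepelsky \cite{BLS21} found five scenarios in the symmetric case, depending on $A/B$. Their Theorem~6.1 states that, for $A/B<\frac27(2+3\sqrt2)$, the equations of the genus $2$ sector are solvable on an interval $(\xi_m,\xi_{E_1})$ adjacent to the plane wave sector, and it lists four ways in which this interval might end. Asymptotics on compact subsets of a genus $3$ sector are derived in \cite{BLS22}. That paper also asks whether asymptotic solitons appear where the infinite branch of $\Im g=0$ reaches the end of a spectral arc, as it does at $\xi_{E_1}$. A narrow zone around a ray separating two genus $3$ sectors is analyzed in \cite{BLS25}. Direct scattering for step-like elliptic backgrounds is developed in \cite{GJZZ26}.

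More is known about transitions in simpler settings. Over a zero background, the solitons at the edge of an elliptic sector were obtained from Laguerre polynomials by Bertola and Minakov \cite{BM19} for the modified KdV equation and by Kotlyarov and Minakov \cite{KM19} for NLS. Painlev\'e~II zones for a single background are studied in \cite{ZGW26,MF26}. We know of no result for \eqref{nls}--\eqref{data} that is uniform in $x$.

\subsection{Summary of results}
(a) For all amplitudes and all $\xi$ there is exactly one $g$-function with the signature table needed for the asymptotic analysis (Theorem~\ref{thm:phase}). In particular, we obtain the genus $2$ sector together with its signature table, and we exclude two of the four endings (Corollary~\ref{cor:genus2}).

(b) Our main result, Theorem~\ref{thm:main}, gives a function $q_\as$, built from a Riemann surface of genus at most $3$, which approximates $q$ uniformly in $x$. In the symmetric case,
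\[
\sup_{x\in\R}|q(x,t)-q_\as(x,t)|=\begin{cases}\ord(t^{-1/3}),&A\neq B,\\ \ord(t^{-1/4}),&A=B.\end{cases}
\]
Thus the whole closed genus $2$ sector is covered, and so is every other sector and transition zone. The only change to the usual finite-gap formula is that the jump across a short arc is multiplied by
\[
\kappa=\frac{\Gamma(\nu+1)\,\ee^{\lambda}}{\sqrt{2\pi}\,\lambda^{\nu+1/2}},
\]
with explicit parameters $\lambda$ and $\nu$. Near $\xi_{E_1}$ the formula describes a train of breathers (Remark~\ref{rem:breathers}).

(c) The error is estimated by a maximum principle for Hermitian metrics, an idea taken from Donaldson \cite{Do92}. A mismatch of order one at height $r$ above the real axis costs only $\ord(r)$. No Painlev\'e parametrix is therefore needed.

(d) Some questions remain open. For unequal amplitudes in a null set we must omit a neighborhood of the exceptional rays. We do not prove that the exponents are optimal, although a term of order $t^{-1/3}$ does occur in the analogous transition of \cite{ZGW26}.

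\subsection{Organization of the paper}
Section~\ref{sec:rh} recalls the scattering theory and Section~\ref{sec:g} constructs the $g$-function. The main theorem is stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:local} and~\ref{sec:proof}.

\subsection{Assumptions}
As in \cite{BLS21}, $q$ is a smooth solution of \eqref{nls}--\eqref{data} which approaches the two plane wave solutions as $x\to\pm\infty$ for each $t$. From Section~\ref{sec:main} on we make two further assumptions.
\begin{enumerate}[(a)]
\item The amplitudes are not exceptional in the sense of Section~\ref{sec:degenerate}. This is automatic if $A_1=A_2$.
\item The non-resonance condition (H) of Section~\ref{sec:H} holds. It allows solitons, but it forbids zeros of the analytically continued scattering coefficient at the vertices of the level set $\Im g=0$.
\end{enumerate}

\section{The Riemann--Hilbert formalism}\label{sec:rh}

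\subsection{Notation}
Let $E_j=B_j+\ii A_j$, $X_j=\sqrt{(k-E_j)(k-\bar E_j)}$, and $\theta=2k^2+\xi k$. We write $[u,v]=\det(u,v)$ and $f^*(k)=\overline{f(\bar k)}$. The Pauli matrices are $\sigma_j$, and $\dagger$ is the conjugate transpose. A disc $U$ has radius $r_U$, and $nU$ is the concentric disc of radius $nr_U$. The \emph{annulus} of $U$ is $2U\setminus\frac12U$. Constants $c,C$, and those implied by $\ord$ and $\asymp$, do not depend on $x$ or $t$, except in statements about $k\to\infty$.

\subsection{Jost solutions}
Let $\Psi=\Psi(x,t,k)$ be the solution of the Lax pair with $\Psi(0,0,k)=I$. It is entire in $k$, has determinant $1$, and is unitary for real $k$. With $\Phi_j$ the Jost solutions of \cite{BLS21}, put
\[
V_1=\Phi_1(0,0,k)\smat01{-1}0,\qquad V_2=\Phi_2(0,0,k),
\]
and let $v_j$ be the second column of $V_j$. By \eqref{data}, $\Phi_j(0,0,k)$ is an entire matrix times an explicit matrix built from $\bigl(\frac{k-E_j}{k-\bar E_j}\bigr)^{1/4}$. We use the following standard facts, for which see \cite[Sections 2.3--2.5]{BLS21}.
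\begin{enumerate}[(J1)]
\item $V_j$ continues analytically along all paths in $\overline{\C^+}\setminus\{E_j\}$, and every branch lies in $SU(2)$ on $\R$. A turn around $E_j$ multiplies $V_j$ on the right by a constant off-diagonal matrix in $SU(2)$. The vector $(k-E_j)^{1/4}v_j$ is holomorphic in $(k-E_j)^{1/2}$ and nonzero at $E_j$.
\item For the principal branches, as $k\to\infty$ in $\overline{\C^+}$, the $v_j$ are bounded, $V_j=\ord(\ee^{C\Im k})$, and $a\coloneqq[v_1,v_2]=1+\ord(k^{-1})$.
\item The solution $m=\Psi\cdot(v_1/a,\,v_2)\,\ee^{\ii t\theta\sigma_3}$ of the basic RH problem satisfies $m\to I$, $2\ii km_{12}\to q$, and $2\ii km_{21}\to\bar q$ as $k\to\infty$ in $\C^+$.
\end{enumerate}

\section{Existence of the $g$-function}\label{sec:g}

\subsection{Admissible phases}
\begin{definition*}
A continuous function $h\colon\overline{\C^+}\to\R$ vanishing on $\R$ is an \emph{admissible phase} for $\xi$ if the following hold.
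\begin{enumerate}[(i)]
\item The closure $Z$ of its zero set in $\C^+$ is $\gamma_0\cup\gamma_1\cup\gamma_2$. The \emph{infinite branch} $\gamma_0$ is an arc in $\C^+$ from a point $\mu\in\R$ to $\infty$. If $E_1$ lies strictly to the left of $\gamma_0$, then $\gamma_1$ is a \emph{slit} on that side, running from $E_1$ to a \emph{foot} $\alpha_1\in\gamma_0\cup\R$. Otherwise $\gamma_1=\emptyset$ and $\alpha_1\coloneqq E_1$. The same holds for $E_2$, $\gamma_2$, $\alpha_2$ and the right side.
\item We have $h<0$ in the left component $D_1$ of $\C^+\setminus Z$ and $h>0$ in the right component $D_2$. There $h=\Im g$, where $g'=4k+\xi+\ord(k^{-2})$ and
\begin{equation}\label{Q}
(g')^2=Q\coloneqq16(k-\mu)^2\prod_{j=1}^2\frac{(k-\alpha_j)(k-\bar\alpha_j)}{(k-E_j)(k-\bar E_j)}.
\end{equation}
\end{enumerate}
\end{definition*}

We regard $Z$ as a graph whose vertices are $\mu$ and the ends of the slits. In $D_j$ put $G=(-1)^jg$, $V=V_j$, and $v=v_j$, where $V_j$ is continued from infinity within $D_j$. Then $\Im G=|h|$, and $G_++G_-$ is a real constant on each edge. Hence $|h|$ is the modulus of a harmonic function on the Riemann surface of $\sqrt Q$ whose differential is $\Im(\sqrt Q\,\dd k)$. In particular,
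\begin{equation}\label{period}
\Im\int\sqrt Q\,\dd k=0\quad\text{along every path joining two zeros of }h.
\end{equation}
The expansion of $g'$ at infinity amounts to
\begin{equation}\label{sums}
\mu+\Re(\alpha_1+\alpha_2)=-\tfrac{\xi}4,\qquad\mu^2+\Re(\alpha_1^2+\alpha_2^2-E_1^2-E_2^2)=\tfrac{\xi^2}{16}.
\end{equation}

\begin{theorem}[$g$-function]\label{thm:phase}
For every $\xi\in\R$ there is exactly one admissible phase $h_\xi$. Moreover, $|h_\xi-h_{\tilde\xi}|\leq|\xi-\tilde\xi|\Im k$, and the numerator in \eqref{Q} depends continuously on $\xi$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:phase}}
The extremal problem below is related to the one of Bertola and Tovbis \cite{BT25}. The arguments are modeled on the theory of harmonic maps to trees, see \cite{GW15}.

\emph{Uniqueness and continuity.} Let $h$ and $\tilde h$ be admissible for $\xi$ and $\tilde\xi$. Label a point of $D_j$ by $j$ and by the branch of $X_j$ obtained by continuation within $D_j$. The label changes across every edge. Define a continuous function $\Delta$ by $\Delta=\bigl||h|-|\tilde h|\bigr|$ where the labels of $h$ and $\tilde h$ agree, and $\Delta=|h|+|\tilde h|$ elsewhere.

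Suppose $\Delta(k_0)>0$ and, say, $|h(k_0)|\geq|\tilde h(k_0)|$. Near $k_0$, the function $|h|$ is harmonic and $h$ has a fixed label. Put $\psi=-|\tilde h|$ where $\tilde h$ has this label, and $\psi=|\tilde h|$ elsewhere. Since the label never occurs on both sides of an edge, $\psi$ is subharmonic. Also $\Delta\geq|h|+\psi$, with equality at $k_0$. Thus $\Delta$ is subharmonic.

It vanishes on $\R$, and $\Delta\leq|\xi-\tilde\xi|\Im k+\mathrm o(1)$ at infinity. Therefore $|h-\tilde h|\leq\Delta\leq|\xi-\tilde\xi|\Im k$. As $\tilde\xi\to\xi$, the numerators in \eqref{Q} converge on a disc in $D_2$, so their coefficients converge.

\emph{Existence.} Consider functions $h=\Im\theta+f$, with $f$ in the completion of $C_c^\infty(\C^+)$ for the norm $\|\nabla f\|_{L^2}$, subject to the following constraint. For $j=1,2$ there is a real $H^1_{\rm loc}$ function $\varphi_j$ on the double cover of $\C^+$ branched at $E_j$, odd under exchange of the sheets, with
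\[
|\varphi_j|=\max\{(-1)^jh,0\}.
\]
This class contains $\Im\theta$ multiplied by a cutoff that vanishes near the segments $[B_j,E_j]$. It is weakly closed by Rellich's theorem. So some $h$ in it minimizes $\|\nabla f\|_{L^2}$. Since $\Im\theta$ is harmonic, $h$ also minimizes its own Dirichlet integral among compactly supported variations within the class.

The class is invariant under small diffeomorphisms of $\overline{\C^+}$ supported away from $E_1$, $E_2$ and $\infty$. Extending $h$ oddly to $\C$, we conclude that the Hopf differential $Q\coloneqq(2\ii\partial h)^2$ is holomorphic off $\{E_j,\bar E_j\}$, with $Q=Q^*$. Being locally integrable, it has at most simple poles. Write $2\ii\partial h=\theta'+\psi$ with $\psi\in L^2$. The mean value property on the disc of radius $|k|/2$ about $k$ gives $Q-(\theta')^2\to0$ as $k\to\infty$. Hence $Q$ is rational and $\sqrt Q=4k+\xi+\ord(k^{-2})$.

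Since $|\nabla h|^2=|Q|$, the functions $h$ and $\varphi_j$ are continuous. Variations supported in $\{h\neq0\}$ show that $h$ is harmonic there. Away from the zeros and poles of $Q$, use the local coordinate $g=\int\sqrt Q\,\dd k$. Then $h$ is a function of $\Im g$ with slope $\pm1$, and it is linear wherever it does not vanish. So $|h|=|\Im g-{\rm const}|$ locally. Near infinity the sign of the slope is constant along the curves $\Im g={\rm const}$, and $\nabla f\in L^2$ forces it to be positive. Thus $Z$ is a finite graph with one unbounded edge. At a point of $Z$ where $Q$ has order $n\geq-1$, exactly $n+2$ arcs of $\{h=0\}\subset\C$ meet. In particular, the free ends of $Z$ in $\C^+$ are exactly the poles of $Q$.

By the maximum principle, $\{h<0\}$ and $\{h>0\}$ have no bounded components, so both are connected. Therefore $Z$ consists of one arc $\gamma_0$ from $\R$ to $\infty$ and of trees on either side of it.

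The point $E_1$ cannot be a free end on the right side. Otherwise $h\geq0$ near $E_1$, and replacing $h$ by its harmonic extension in a small disc would preserve the constraint and lower the energy. Likewise $E_2$ is not a free end on the left. So each side contains at most one tree, and this tree is a slit as in (i). If $E_1$ lies strictly to the left of $\gamma_0$, then $\varphi_1(E_1)=0$ gives $h(E_1)=0$, so the slit $\gamma_1$ is present. The same holds for $E_2$. Finally, the zeros of $Q$ at $\mu$, at the feet, and at their conjugates exhaust the degree of its numerator. This proves \eqref{Q}.\qed

\begin{lemma}\label{lem:stable}
Let $\xi_n\to\xi$, and let $k_n\in\gamma_0(\xi_n)$ converge to $k$. Then $k\in\gamma_0(\xi)$. For large $n$, each branch of $v_j$ that occurs in $D_j(\xi_n)$ next to $k_n$ also occurs in a sector of $D_j(\xi)$ at $k$.
\end{lemma}

\begin{proof}
Follow the gradient line of $|h_{\xi_n}|$ from $k_n$ into $D_j(\xi_n)$ up to the level $\eta$. This path has length $\eta$ in the metric $|Q|^{1/2}|\dd k|$, so its diameter tends to $0$ with $\eta$, uniformly in $n$. By Theorem~\ref{thm:phase}, for large $n$ its endpoint lies in a fixed compact subset of $D_j(\xi)$. On this subset the two continuations of $v_j$ agree.
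\end{proof}

\subsection{The genus 2 sector}
For large positive $\xi$ the admissible phase comes from the plane wave function $g_2=(2k+2B+\xi)X_2$, and similarly for large negative $\xi$. If $A_1=A_2=A$, this remains so for
\begin{equation}\label{plane}
\xi\geq\max\{\xi_{E_1},\,4\sqrt2A-4B\},\qquad\xi_{E_1}\coloneqq2(B+|E_1|).
\end{equation}
The first entry is the larger one exactly when $A/B<\frac27(2+3\sqrt2)$. In that case $E_1$ crosses the infinite branch of $\Im g_2=0$ at $\xi_{E_1}$ \cite[Section 5.1]{BLS21}.

\begin{corollary}\label{cor:genus2}
Let $A_1=A_2=A<\frac27(2+3\sqrt2)B$. There is $\xi_m\in[0,\xi_{E_1})$ such that, for $\xi_m<\xi<\xi_{E_1}$, the foot $\alpha_1\neq E_1$ is nonreal and the foot $\alpha_2>\mu$ is real. Then $(\alpha,\mu_1,\mu_2)=(\alpha_1,\mu,\alpha_2)$ solves the genus $2$ system of \cite[Theorem 6.1]{BLS21}, and $\alpha\to E_1$ as $\xi\uparrow\xi_{E_1}$. As $\xi\downarrow\xi_m$, either $\mu_1$ and $\mu_2$ merge, or $\alpha$ and $\bar\alpha$ merge at $\mu_1$.
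\end{corollary}

\begin{proof}
By Theorem~\ref{thm:phase} and Lemma~\ref{lem:stable}, the conditions $\alpha_1\notin\R$ and $\mu<\alpha_2\in\R$ are open in $\xi$. They hold at $\xi_{E_1}$. Under these conditions, $\alpha_1=E_1$ implies $g'=g_2'$. This is not admissible just below $\xi_{E_1}$, so there $\alpha_1\neq E_1$. Let $(\xi_m,\xi_{E_1})$ be the maximal interval with the stated configuration. At $\xi=0$, uniqueness gives $\alpha_1=-\bar\alpha_2$, so $\xi_m\geq0$.

At $\xi_m$ the limit of $\alpha_1$ lies on $\gamma_0$. Suppose that neither $\alpha_1$ nor $\alpha_2$ tends to $\mu$. By maximality $\alpha_1\to E_1$. Then $g'=g_2'$ and $\Im g_2(E_1)=0$, which happens only at $\xi_{E_1}$, a contradiction. Finally, the two periods that must vanish in \cite{BLS21} are imaginary by symmetry and real by \eqref{period}.
\end{proof}

\subsection{Degenerate configurations}\label{sec:degenerate}
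We call the amplitudes \emph{exceptional} if $\alpha_1=\alpha_2\in\{E_1,E_2\}$ for some $\xi$. We say that \emph{a triple zero occurs} if $\alpha_1=\alpha_2=\mu$ for some $\xi$.

\begin{lemma}\label{lem:degenerate}
The exceptional pairs $(A_1,A_2)$ form a null set, which misses the diagonal. If $A_1=A_2=A$, then a triple zero occurs if and only if $A=B$.
\end{lemma}

\begin{proof}
If $\alpha_1=\alpha_2=E_1$, then \eqref{sums} gives $\mu=B+(A_1^2-A_2^2)/(4B)$. Applying \eqref{period} to the segment $[B,E_2]$ gives
\[
\int_0^{A_2}\Re\Bigl((B-\mu+\ii y)\sqrt{(2B+\ii y)^2+A_1^2}\Bigr)\frac{\dd y}{\sqrt{A_2^2-y^2}}=0.
\]
The left side is real analytic in $(A_1,A_2)$, and it is negative when $A_1=A_2$. The case of $E_2$ is symmetric.

Now let $A_1=A_2=A$. At a triple zero, \eqref{sums} gives $\xi=-12\mu$ and $3\mu^2=A^2-B^2$, so $A\geq B$. If $A=B$, then $g=2\sqrt{k^4+4B^4}$ is admissible for $\xi=0$ and has a triple zero. If $A^2\geq3B^2$, then $|\xi|\geq4\sqrt2A$, so by \eqref{plane} the phase is a plane wave phase and has no triple zero.

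Let $B^2<A^2<3B^2$, and scale so that $A^2+B^2=1$. Then $|X_1X_2|(\ii y)=y\sqrt{u^2+\eta}$, where $u=y-1/y$ and $\eta=4B^2>1$. Integrate $g'=4(k-\mu)^3/(X_1X_2)$ along the imaginary axis, using $h(0)=0$ and $h(\ii y)=\xi y+\mathrm o(1)$. Since $\xi\neq0$, we get
\[
0=\int_0^\infty\Bigl(\frac{y^2-\mu^2/3}{y\sqrt{u^2+\eta}}-1\Bigr)\dd y<\int_0^\infty\Bigl(\frac{y}{\sqrt{u^2+\eta}}-1\Bigr)\dd y=\int_0^\infty\Bigl(\frac{u^2+2}{\sqrt{(u^2+4)(u^2+\eta)}}-1\Bigr)\dd u.
\]
The last step combines $y$ and $1/y$. The last integrand is negative, which is a contradiction.
\end{proof}

\section{Asymptotics on the whole line}\label{sec:main}

\subsection{Non-resonance}\label{sec:H}
On an edge of $Z$ with sides $\pm$, let $W=[v_-,v_+]$. On a slit, $W$ is a unimodular constant by (J1). On $\gamma_0$ it is a branch of $\pm a$. Near the edge define
\begin{equation}\label{Ve}
V^e=(v_-/W,\,v_+)\ \text{ on the $+$ side},\qquad V^e=(-v_+/W,\,v_-)\ \text{ on the $-$ side},
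\end{equation}
where $v_\pm$ are continued across the edge. On a slit, $V^e=V$.

\begin{assumption*}[H]
Let $\xi\in\R$, and let $p$ be one of the points $\mu,\alpha_1,\alpha_2$ that lies on $\gamma_0$. Then the lines $\C v_1(k')$ and $\C v_2(k'')$ have no common limit as $k'\in D_1$ and $k''\in D_2$ tend to $p$.
\end{assumption*}

This can fail only if a zero of some branch of $a$ lies on $\R$ or on the paths of $\alpha_1,\alpha_2$, or if $E_j$ is a virtual level.

For example, take the pure step with $A_1=A_2=A$ and $\phi_1=\phi_2=\phi$. Then $v_j$ is an eigenvector of $\smat{-\ii(k-B_j)}{A\ee^{\ii\phi}}{-A\ee^{-\ii\phi}}{\ii(k-B_j)}$. These two matrices differ by a multiple of $\sigma_3$, so they have no common eigenvector. Hence (H) holds for all smooth data \eqref{data} that are sufficiently close to this step in $L^1(-C,C)$.

\subsection{Short edges}
Fix a small constant $c_0>0$. An edge $e$ with ends $p,p'\in\C^+$ is \emph{short} if $|p-p'|\leq c_0\Im p$. It is either a slit or the piece of $\gamma_0$ between the two feet, which we call a \emph{bridge}. A point $\alpha_1=\alpha_2\in\C^+$ counts as a bridge of length zero.

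For a short slit, put
\begin{equation}\label{par-slit}
\lambda=\frac{2t}\pi\int_e|\dd g|,\qquad\nu=2\lfloor\lambda/2\rfloor+1.
\end{equation}

Four sectors surround a short bridge. Number them $0,1,2,3$ counterclockwise, so that the bridge separates $1$ from $3$. Let $u_s$ be the vector $v$ of sector $s$, continued analytically. Put
\begin{equation}\label{par-bridge}
\lambda=\frac{t_e}\pi\int_e|\dd g|,\qquad\ee^{2\pi\ii\nu(k)}=\frac{[u_0,u_1][u_2,u_3]}{[u_0,u_3][u_2,u_1]},\qquad\lambda-1<\Re\nu\bigl(\tfrac{p+p'}2\bigr)\leq\lambda.
\end{equation}
Here $t_e=\max\{t,(c_0|p-\mu|(\Im p)^3)^{-1}\}$. For large $t$, this equals $t$ unless the bridge is close to $\R$.

In both cases, for $\lambda>0$, set
\begin{equation}\label{kappa}
\kappa=\frac{\Gamma(\nu+1)\,\ee^{\lambda}}{\sqrt{2\pi}\,\lambda^{\nu+1/2}}.
\end{equation}
By Stirling's formula, $\kappa=1+\ord(1/\lambda)$ for large $\lambda$. On all other edges set $\kappa=1$.

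\subsection{The main theorem}
\begin{model*}
Find a matrix $Y$ with $\det Y=1$, analytic in $D_1\cup D_2$ except as allowed in (iv), with the following properties.
\begin{enumerate}[(i)]
\item $Y\in SU(2)$ on $\R$.
\item On each edge, $Y_+=Y_-\smat0{-\kappa W}{1/(\kappa W)}0$.
\item $Y\ee^{\ii tG\sigma_3}$ is bounded near $\infty$ and near the real vertices, and $Y\ee^{\ii t\theta\sigma_3}\to I$ as $k\to\infty$ in $D_2$. At the nonreal points $p\in Z\cap\{E_j,\alpha_j\}$, we have $Y=\ord(|k-p|^{-1/4})$.
\item At each zero of (the continuation of) $W$ within distance $c_0$ of $\gamma_0$, the matrix $Y(V^e)^{-1}$ is holomorphic.
\end{enumerate}
At a bridge of length zero, the local condition in (iii) is replaced by its limiting form: $YY_0^{-1}$ is holomorphic, where $Y_0$ is the explicit matrix of Section~\ref{sec:short}, Step~3.
\end{model*}

Define
\[
q_\as(x,t)=2\ii\lim_{k\to\infty,\ \arg k=\pi/4}k\,(Y\ee^{\ii t\theta\sigma_3})_{12}.
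\]

\begin{theorem}[uniform asymptotics]\label{thm:main}
Suppose that the amplitudes are not exceptional and that \textup{(H)} holds. Let $c_0$ be sufficiently small. For all large $t$ and all $x\in\R$ the model problem has a unique solution, and
\[
\sup_{x\in\R}|q(x,t)-q_\as(x,t)|\leq\begin{cases}Ct^{-1/3}&\text{if no triple zero occurs},\\ Ct^{-1/4}&\text{otherwise}.\end{cases}
\]
If $A_1=A_2=A$, the amplitudes are never exceptional, and the first bound holds whenever $A\neq B$.
\end{theorem}

\begin{remark}
The jumps are monomial matrices. A row of $Y$ is therefore a scalar Baker--Akhiezer function on the Riemann surface of $\sqrt Q$, which has genus at most $3$. So $q_\as$ is a quotient of theta functions of the kind found in \cite{BV07,BLS22}, dressed with a soliton for each zero in (iv). The functions $W$ and $\kappa$ enter the theta quotient only through its phases. On a compact subset of a sector there are no short edges once $c_0$ is small.
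\end{remark}

\begin{remark}\label{rem:breathers}
Just below $\xi_{E_1}$ in Corollary~\ref{cor:genus2}, the slit $\gamma_1$ is short. For bounded $\lambda$, formula \eqref{factor} below shows that it acts on the plane wave as a simple pole at $E_1$, with a residue of size $t^{\lambda-\nu-1/2}$. The formula thus describes a train of breathers centered at $\lambda=2n+\frac32+\ord(1/\ln t)$, $n=0,1,\dots$, whose positions and phases involve $\kappa$. The same happens where a short slit appears at the edge of a genus $3$ sector, which is the transition asked about in \cite{BLS22}. The numbers $2n+\frac32$ and the Gamma factor are the counterparts of those in \cite{BM19,KM19}.
\end{remark}

\begin{remark}
The proof is local in $\xi$. Without the two assumptions, the estimate still holds on every closed set of values of $\xi$ at which the configuration is not exceptional and (H) is satisfied.
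\end{remark}

\section{Local solutions}\label{sec:local}

A \emph{local solution} on an open set is a matrix of determinant $1$ that satisfies the conditions of the model problem there. If $Y_0$ and $Y_1$ are local solutions, then $Y_0Y_1^{-1}$ has no jumps and only removable singularities, so it is holomorphic.

\subsection{A covering by discs}
We first record some uniform bounds. For large $|\xi|$ they are read off from the plane wave phase and (J2). For bounded $\xi$ they follow by compactness from Theorem~\ref{thm:phase} and Lemma~\ref{lem:stable}.
\begin{itemize}
\item The $\alpha_j$ are bounded, and $\max_i|\alpha_i-E_j|\geq c$ for $j=1,2$.
\item By (H), near those of the points $\mu,\alpha_1,\alpha_2$ that lie on or close to $\gamma_0$, the lines spanned by the branches of $v_1$ and $v_2$ occurring along $\gamma_0$ stay uniformly apart in a neighborhood of fixed size.
\item The zeros of $W$ close to $\gamma_0$ belong to a fixed finite set. By the previous item they stay away from $\R$ and from the points $E_j$, $\alpha_j$.
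\end{itemize}

Choose a small constant $c_1$, and then successively $c_0\ll c_1^2$, $c_2\ll c_0$, and $c_3\ll c_2$. Let $\mathcal S$ consist of the zeros and poles of $Q$ in $\overline{\C^+}$, together with those points $E_j$ and those zeros of $W$ that lie within $c_0$ of $\gamma_0$. Two zeros or poles $p,p'\in\C^+$ of $Q$ with $|p-p'|\leq c_0\Im p$ are always joined by an edge, by Step~1 of Section~\ref{sec:short}.

We cover the nonreal points of $\mathcal S$ by \emph{special discs}. The center $p$ of a special disc is one of the following:
\begin{enumerate}[(A)]
\item the tip $E_j$ of a slit that is not short;
\item a nonreal foot that is not an end of a short edge;
\item a point $E_j\in\mathcal S$ with $\gamma_j=\emptyset$;
\item a zero of $W$ in $\mathcal S$;
\item the tip of a short slit or the midpoint of the ends of a short bridge.
\end{enumerate}
The radius is $c_2\Im p$ in cases (A) and (B), and $c_1\Im p$ otherwise. The discs $3U$ are then disjoint.

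The rest of $\overline{\C^+}\setminus\mathcal S$ is covered in Whitney's fashion by \emph{regular discs}, with centers $k$ in that set and radii $c_3\operatorname{dist}(k,\mathcal S)$. The resulting covering has these properties:
\begin{equation}\label{cover}
\begin{gathered}
\Im k\leq Cr_U\text{ on }2U;\qquad r_U\asymp r_{U'}\text{ if }2U\cap2U'\neq\emptyset;\\
\text{for each $r$, at most $C$ discs have radius in }[r,2r].
\end{gathered}
\end{equation}

Put $T_U=t\,r_U\max_{\partial U}|g'|$. Let $n=3$ if a triple zero occurs and $n=2$ otherwise. By \eqref{Q}, $|g'|\geq c|k-\mu|\prod_j\min(1,|k-\alpha_j|)$. Hence
\begin{equation}\label{T}
T_U\geq ct\,r_U^{n+1}\ \text{ if }r_U\leq1,\qquad T_U\geq ct\,r_U^2\ \text{ if }r_U\geq1.
\end{equation}

\begin{proposition}\label{prop:local}
On each disc $2U$ there are local solutions $Y_U$ and $V_U$ with the following properties.
\begin{enumerate}[\rm(a)]
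\item $Y_U\ee^{\ii tG\sigma_3}$ is uniformly bounded on $2U$ if $U$ is regular, and on the annulus if $U$ is special.
\item On $2U\cap2U'$,
\[
\bigl\|\ee^{-\ii tG\sigma_3}V_U^{-1}V_{U'}\ee^{\ii tG\sigma_3}-I\bigr\|\leq\begin{cases}C\ee^{-cT_U}&\text{if $U$ and $U'$ are regular},\\ C\min(1,T_U^{-1/3})&\text{otherwise}.\end{cases}
\]
\item On the discs that meet $\R$, and on their neighbors, $Y_U=\ee^{-\ii tG\sigma_3}$ and $V_U=V$.
\end{enumerate}
\end{proposition}

The rest of this section proves the proposition. We need an elementary case of the Blaschke--Potapov factorization.

\begin{lemma}\label{lem:potapov}
Let $M$ be holomorphic in $2U$ except for a pole of order at most $l$ at a point $k_0\in\frac14U$, and let $\det M=1$. There is a holomorphic $K\colon2U\to SL_2(\C)$ such that $\|KM\|\leq C_l$ on the annulus.
\end{lemma}

\begin{proof}
Let $z=(k-k_0)/r_U$. The matrix $z^lM$ is holomorphic and has determinant $z^{2l}$. If $\Pi$ is the orthogonal projection onto a null vector of its value at $k_0$, we can split off the right factor $I-\Pi+z\Pi$. After $2l$ such steps, the remaining left factor is holomorphic with determinant $1$. Let $K$ be its inverse.
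\end{proof}

\subsection{Regular discs}
Let $U$ be regular. Since $c_3$ is small, $g$ is almost affine on $100U$. So $Z\cup\R$ meets $100U$ in at most one arc. On this arc $|W|\asymp1$ and $\kappa=1$.

Let $Y_U=\ee^{-\ii tG\sigma_3}$ on one side of the arc, and extend it to the other side by the jump relation. Then (a) holds because $G_++G_-$ is real. Let $V_U=V^e$ if $3U$ meets $\gamma_0$, and $V_U=V$ otherwise. Property (c) is clear.

The matrices $V$ and $V^e$ have the same second column, so
\begin{equation}\label{VVe}
V^e=V\smat10\varrho1,\qquad\ee^{-\ii tG\sigma_3}V^{-1}V^e\ee^{\ii tG\sigma_3}=\smat10{\varrho\,\ee^{2\ii tG}}1,
\end{equation}
with $\varrho=\ord(\ee^{C\Im k})$. If two overlapping regular discs make different choices, then $t|h|\geq cT_U$ on the overlap. With \eqref{cover} and \eqref{T}, this gives (b) for regular discs. For the same reason, on the annulus of a special disc it suffices to compare $V_U$ with $V^e$, for the nearest edge $e$.

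\subsection{Isolated special points}
\emph{Case \textup{(A)}.} Take $V_U=V$ and $Y_U=V\ee^{\ii t(G(E_j)-G)\sigma_3}$.

\emph{Case \textup{(B)}.} This is the Airy parametrix. If $T_U<1$, we carry out the construction with $t/T_U$ in place of $t$. This changes $\ee^{\ii tG}$ by a bounded factor, so we may assume $T_U\geq1$.

Choose a conformal coordinate with $t^2Q\,\dd k^2=-\zeta\,\dd\zeta^2$. Let $u_s$, $s=0,1,2$, be the vectors $v$ of the three sectors. Let $p_s$ solve $p'=\smat01\zeta0p$ and decay in sector $s$, and let $\hat p_s$ be its leading asymptotic term. Since $|[u_s,u_{s'}]|\asymp1$, there are holomorphic $f_s$ with $|f_s|\asymp1$ and $f_sf_{s'}[p_s,p_{s'}]=[u_s,u_{s'}]$ for all $s\neq s'$. Hence there is a holomorphic $P$ with $\det P=1$ and $Pu_s=f_sp_s$.

Let $Y_0$ be given by \eqref{Ve} with $f_s\hat p_s$ in place of $u_s$. It is a local solution. Take $V_U=P^{-1}Y_0$ and $Y_U=T_U^{\sigma_3/6}Y_0$. On the annulus $|\zeta|^{3/2}\asymp T_U$. The asymptotics of the Airy function give (a), and they give (b) with error $\ord(1/T_U)$.

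\emph{Case \textup{(C)}.} Say $j=1$, so that $E_1\in\overline{D_2}$. Define $Y_U$ as on a regular disc, starting from the side $D_2$.

Cut $3U$ along the line $\ell$ of steepest ascent of $h$ that starts at $E_1$. Continue $V$ and $G$ from $D_2$ to $3U$, and continue $v_1$ from $D_1$ to $3U\setminus\ell$. Then $\varrho$ in \eqref{VVe} is bounded and holomorphic off $\ell$, and its jump is $\ord(|k-E_1|^{1/2})$. Let $\mathcal C$ be the Cauchy integral over $\ell$ of the jump of $\varrho\,\ee^{2\ii tG}$. Since $|\ee^{2\ii tG}|\leq\ee^{-ct|k-E_1|}$ on $\ell$, we have $\mathcal C=\ord(1/t)$ on the annulus. The function $\varrho-\ee^{-2\ii tG}\mathcal C$ is holomorphic in $2U$. Put
\[
V_U=V\smat10{\varrho-\ee^{-2\ii tG}\mathcal C}1
\]
on the side $D_2$, and extend it by the jump relation. Then (b) holds with error $\ord(1/t)$.

\emph{Case \textup{(D)}.} Take $V_U=V^e$ and $Y_U=KV^e$. Here $K$ is given by Lemma~\ref{lem:potapov}, applied to the continuation of $V^e\ee^{\ii tG\sigma_3}$ from one side.

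\subsection{Short edges}\label{sec:short}
It remains to treat case (E). Let $T$ be $T_U$, computed with $t_e$ in place of $t$ for a bridge. Then $T\geq c\,c_1^2/c_0$ is large. If $t_e>t$, then $T\asymp1$ and $t_e|h|$ is bounded on $2U$, so $\ee^{\ii tG}$ and $\ee^{\ii t_eG}$ are interchangeable. We therefore write $t$ for $t_e$.

\smallskip
\emph{Step 1: a local coordinate.} We use the classical normal form for two turning points \cite{Ol75}, and we include the argument in order to have uniformity.

Let $y=(k-p)/r_U$ for a bridge and $y=((k-p)/r_U)^{1/2}$ for a slit, where $p$ is the center of $U$. Then $\sqrt Q\,\dd k$ is a constant multiple of $f(y)\sqrt{y^2-y_0^2}\,\dd y$, where $y_0$ is small and $f=1+\ord(c_1)$ for $|y|\leq10$. For a slit, $f$ is even.

The operator $\psi\mapsto(y^2-y_0^2)\psi'+3y\psi$ maps $y^l$ to $(l+3)y^{l+1}-ly_0^2y^{l-1}$. So a Neumann series yields a constant $\epsilon$ and a holomorphic $\psi$, both $\ord(c_1)$ for $|y|\leq5$, with
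\[
f=1+\epsilon+(y^2-y_0^2)\psi'+3y\psi.
\]
By the implicit function theorem there is a small holomorphic $\eta(y)$ with
\[
\eta\int_0^1\sqrt{(1+\tau\eta(y+y_0))(1+\tau\eta(y-y_0))}\,\dd\tau=\frac\psi{1+\epsilon}.
\]
Then $\tilde y=y+(y^2-y_0^2)\eta$ satisfies $f\sqrt{y^2-y_0^2}\,\dd y=(1+\epsilon)\sqrt{\tilde y^2-y_0^2}\,\dd\tilde y$. A suitable multiple $\zeta$ of $\tilde y$ is therefore a conformal coordinate with
\[
t^2Q\,\dd k^2=-S^2\,\dd\zeta^2,\qquad S=\sqrt{\zeta^2/4-\lambda}\sim\zeta/2.
\]
For a slit, $\zeta$ is odd in $y$.

By \eqref{period}, $\lambda$ is real, and after a rotation $\lambda\geq0$. Thus $t|h|=|\Re\int_{2\sqrt\lambda}^\zeta S\,\dd\zeta|$. The zero set of $h$ consists of the segment $[-2\sqrt\lambda,2\sqrt\lambda]$ and four outgoing arcs, and sector $s$ contains the direction $\ii^s$. The value of $\lambda$ agrees with \eqref{par-slit} and \eqref{par-bridge}.

Put
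\[
L=1+\lambda,\qquad d=(L/T)^{1/2},\qquad z=\zeta/\sqrt T,\qquad\delta=\nu-\lambda.
\]
On the annulus $|z|\asymp1$, and $|\zeta|^2/L$ is as large as we please when $c_0$ is small. For a bridge, (H) shows that the cross-ratio in \eqref{par-bridge} stays away from $0$, $1$ and $\infty$. So $\nu$ stays away from the integers, $\Im\nu$ is bounded, and $\nu$ varies by at most $\frac16$ on $2U$ when $c_1$ is small. In both cases $|\nu|\asymp L$, and
\begin{equation}\label{range}
-\tfrac76\leq\Re\delta\leq\tfrac16\quad\text{(bridge)},\qquad-1<\delta\leq1\quad\text{(slit)}.
\end{equation}

\smallskip
\emph{Step 2: parabolic cylinder functions.} Consider the system
\[
p'=\mat{-\zeta/2}\nu{-1}{\zeta/2}p.
\]
Let $p_s$ be the solution that decays in the direction $\ii^s$, normalized as follows:
\[
p_0,p_2\sim\zeta^\nu\ee^{-\zeta^2/4}\begin{pmatrix}1\\0\end{pmatrix},\qquad p_1,p_3\sim\zeta^{-\nu}\ee^{\zeta^2/4}\begin{pmatrix}0\\1\end{pmatrix},
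\]
with $\arg\zeta=0,\frac\pi2,\pi,-\frac\pi2$ for $s=0,1,2,3$. In terms of the parabolic cylinder function $\mathsf D_\nu$, we have $p_0=(\mathsf D_\nu(\zeta),\mathsf D_{\nu-1}(\zeta))^{\mathsf T}$. The second components of $p_1$ and $p_3$ are $\ee^{\mp\ii\pi\nu/2}\mathsf D_{-\nu}(\mp\ii\zeta)$. The asymptotics and \cite[(12.2.11)]{DLMF} give
\begin{equation}\label{wr}
[p_0,p_1]=[p_0,p_3]=[p_2,p_1]=1,\qquad[p_2,p_3]=\ee^{2\pi\ii\nu},\qquad[p_1,p_3]=\frac{-\ii\sqrt{2\pi}}{\Gamma(\nu)}.
\end{equation}

Let $\omega=\zeta/2+S$, so that $\zeta=\omega+\lambda/\omega$. Put
\[
F=\frac1{\sqrt{1-\lambda/\omega^2}}\mat1{\nu/\omega}{\lambda/(\nu\omega)}1,\qquad\Theta=\nu\ln\omega-\frac{\zeta S+\lambda}2.
\]
Define $\hat p_s$ as the first column of $F\ee^{\Theta\sigma_3}$ for even $s$ and as the second column for odd $s$, with the same choice of arguments. The $\hat p_s$ satisfy the first four relations in \eqref{wr}. If $\lambda>0$, then $\omega_\pm=\sqrt\lambda\,\ee^{\pm\ii\phi}$ on the segment, with $0<\phi<\pi$. Hence
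\begin{equation}\label{wrhat}
[\hat p_1,\hat p_3]=\frac{\nu(\omega_+^{-1}-\omega_-^{-1})}{2\sin\phi}\,\lambda^{-\nu}\ee^\lambda=-\ii\nu\lambda^{-\nu-1/2}\ee^\lambda=\kappa\,[p_1,p_3].
\end{equation}
This is the origin of \eqref{kappa}.

We now compare $p_s$ with $\hat p_s$ for $|\zeta|^2\gg L$. In the quadrant between two consecutive directions $\ii^s$, let $\mathcal P$ be the matrix formed by the corresponding even and odd solutions. Let $\mathcal L=\smat10{-\delta/(\nu\zeta)}1$. We claim that
\begin{equation}\label{wkb}
\mathcal L\mathcal P=F\mathcal E\ee^{\Theta\sigma_3},\qquad\mathcal E=I+\ord\mat{\zeta^{-2}}{L\zeta^{-3}}{\zeta^{-3}}{\zeta^{-2}}.
\end{equation}
Indeed, $\mathcal L\mathcal P$ solves the system with matrix
\[
\mat{-\zeta/2}\nu{-\lambda/\nu}{\zeta/2}+\frac\delta\zeta\sigma_3+\frac{\delta-\delta^2}{\nu\zeta^2}\mat0010.
\]
Conjugation by $F$ turns the first term into $-S\sigma_3$. The diagonal part of $F^{-1}\sigma_3F$ is $\frac\zeta{2S}\sigma_3$, and $F^{-1}F'=-\frac1{4S^2}\smat0\nu{\lambda/\nu}0$. Since $\Theta'=-S+\delta/(2S)$, the matrix $F^{-1}\mathcal L\mathcal P$ solves a system with matrix
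\[
\Theta'\sigma_3+\ord\mat{\zeta^{-3}}{L\zeta^{-2}}{\zeta^{-2}}{\zeta^{-3}}.
\]
After conjugation by $L^{\sigma_3/4}$, both off-diagonal entries are $\ord(\sqrt L\,\zeta^{-2})$.

Take $s=0$, the other cases being similar. For $|\arg\zeta|\leq\pi/2$, integrate along the path $\tilde\zeta^2=\zeta^2+\tau\ee^{\pm\ii\pi/4}$, $\tau\geq0$, with the sign of $\arg\zeta$. On this path $|\tilde\zeta|^2\asymp|\zeta|^2+\tau$ and $|\ee^{2\Theta(\tilde\zeta)-2\Theta(\zeta)}|\leq\ee^{-c\tau}$. The perturbation has integral $\ord(\sqrt L/\zeta)$, so the Volterra equation for the decaying column is a contraction. The off-diagonal entry of its solution is $\ord(\sqrt L\,\zeta^{-3})$. The diagonal entry is then $1+\ord(\zeta^{-2}+L\zeta^{-4})$. This proves \eqref{wkb}.

Multiplying by $\mathcal L^{-1}$, we also obtain \eqref{wkb} for $\mathcal P$ itself, with an extra term $\ord((L\zeta)^{-1})$ in $\mathcal E_{21}$.

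\smallskip
\emph{Step 3: a bridge.} Define holomorphic functions $f_s$ by
\[
f_0^2=[p_1,p_3]\frac{[u_0,u_1][u_0,u_3]}{[u_1,u_3]},\quad f_1=\frac{[u_0,u_1]}{f_0},\quad f_3=\frac{[u_0,u_3]}{f_0},\quad f_2=\frac{[u_2,u_1]}{f_1}.
\]
By \eqref{par-bridge} and \eqref{wr}, we have $f_sf_{s'}[p_s,p_{s'}]=[u_s,u_{s'}]$ for the five pairs in \eqref{wr}. So there is a holomorphic $P$ with $\det P=1$ and $Pu_s=f_sp_s$ for all $s$.

Let $Y_0$ be the matrix of determinant $1$ whose second column in sector $s$ is $f_s\hat p_s$, and whose first column is proportional to the other column of $F$. By \eqref{wrhat} it is a local solution. For $\lambda=0$ it defines the local condition of the model problem. Put $V_U=P^{-1}Y_0$.

\smallskip
\emph{Step 4: a slit.} Here sectors $0$ and $1$ cover $2U$ once, and $z^2$ is a coordinate in the $k$-plane. By (J1), the vector $u_0$ of sector $0$ is holomorphic and even in $z$. The vector of sector $1$ is $z^{-1/2}u(z)$ with $u$ holomorphic, and $[u(z),u(-z)]/z$ is a unimodular constant. By (H), $|[u_0,u]|\asymp1$.

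Since $\nu$ is an odd positive integer, the first component of $p_0$ is odd and the second is even. Also $p_3(\zeta)=\sigma_3p_1(-\zeta)$ and $\hat p_3(\zeta)=\sigma_3\hat p_1(-\zeta)$. The matrix $z^{-\sigma_3/2}\mathcal Lz^{\sigma_3/2}$ is constant. Therefore
\[
\pi_0=z^{-1/2}z^{-\sigma_3/2}\mathcal Lp_0,\qquad\pi_1=z^{1/2}z^{-\sigma_3/2}\mathcal Lp_1
\]
are holomorphic, $\pi_0$ is even, $[\pi_0,\pi_1]=1$, and $[\pi_1(z),\pi_1(-z)]=z[p_1,p_3]$. Put
\[
f_0^2=z[p_1,p_3]\frac{[u_0,u(z)][u_0,u(-z)]}{[u(z),u(-z)]},\qquad f_1=\frac{[u_0,u]}{f_0},
\]
and define $P$ by $Pu_0=f_0\pi_0$ and $Pu=f_1\pi_1$. The function $f_0$ is even. The three Wronskians of $u_0$, $u(z)$, $u(-z)$ equal those of $f_0\pi_0$, $(f_1\pi_1)(z)$, $(f_1\pi_1)(-z)$. Hence $\det P=1$ and $P$ is even, so $P$ is holomorphic in $k$.

Define $Y_0$ as in Step~3, but with $z^{-\sigma_3/2}F$ in place of $F$, and with second columns $f_0z^{-1/2}z^{-\sigma_3/2}\hat p_0$ and $f_1z^{-\sigma_3/2}\hat p_1$. Again $Y_0$ is a local solution, by \eqref{wrhat}. Put $V_U=P^{-1}Y_0$.

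\smallskip
\emph{Step 5: estimates.} In a quadrant of the annulus, continue $G$ from the even sector $s$ and put $\Lambda=f_s\ee^{\Theta-\ii tG}$. We have
\[
\int_{2\sqrt\lambda}^\zeta S\,\dd\zeta=\frac{\zeta S}2-\lambda\ln\frac\omega{\sqrt\lambda},\qquad|f_s|^2\asymp\frac1{|\Gamma(\nu)|}.
\]
So Stirling's formula gives
\[
|\Lambda|^2\asymp\frac{T^{\Re\delta}\lambda^\lambda\ee^{-\lambda}}{|\Gamma(\nu)|}\asymp L^{1/2}d^{-2\Re\delta}.
\]
The matrix $\ee^{-\ii tG\sigma_3}V_U^{-1}V^e\ee^{\ii tG\sigma_3}=\ee^{-\ii tG\sigma_3}Y_0^{-1}PV^e\ee^{\ii tG\sigma_3}$ is conjugate to $\Lambda^{-\sigma_3}\mathcal E\Lambda^{\sigma_3}$ by a bounded monomial matrix with bounded inverse. By Step~2, it differs from $I$ by
\[
\ord\bigl(T^{-1}(1+d^{1+2\Re\delta}+d^{1-2\Re\delta})\bigr),
\]
with an extra term $\ord(T^{-1}d^{-1-2\Re\delta})$ for a bridge. Since $T^{-1/2}\leq d\leq C$, the bounds \eqref{range} show that all these terms are $\ord(T^{-1}d^{-4/3})=\ord(T^{-1/3})$. This proves (b).

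For (a), let $\Lambda_0=L^{1/4}d^{-\delta}$. This function is holomorphic in $k$, and $|\Lambda_0|\asymp|\Lambda|$. Up to a bounded right factor, and the left factor $z^{-\sigma_3/2}$ for a slit, $Y_0\ee^{\ii tG\sigma_3}$ equals $\Lambda_0^{\sigma_3}M$, where
\[
M=\mat1{\beta/w}{\beta'/w}1,\qquad w=\frac\omega{\sqrt T},\qquad\beta=\frac\nu{\Lambda_0^2\sqrt T},\qquad\beta'=\frac{\lambda\Lambda_0^2}{\nu\sqrt T}.
\]
Here $|\beta|\asymp d^{1+2\Re\delta}$, $\beta'=\ord(d^{1-2\Re\delta})$, $\beta\beta'=\lambda/T\leq d^2$, and $z=w+\beta\beta'/w$. By \eqref{range}, $\beta d^2$ and $\beta'd^2$ are bounded. Multiplying out, we find that on the annulus
\begin{equation}\label{factor}
M=\mat1{\beta/z}01\mat10{\beta'/z}1\cdot\ord(1).
\end{equation}
For a bridge, the product of the two triangular factors is meromorphic in $k$, with one pole of order at most $2$. For a slit, conjugation by $z^{-\sigma_3/2}$ turns it into $\smat1{\beta/z^2}01\smat10{\beta'}1$, which has a simple pole at $E_j$. In both cases Lemma~\ref{lem:potapov} provides $K$ such that $Y_U=K\Lambda_0^{-\sigma_3}Y_0$ satisfies (a). This completes the proof of Proposition~\ref{prop:local}.\qed

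\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Solvability of the model problem}
Extend the problem to $\C^-$ by $Y=\sigma_2Y^*\sigma_2$, that is, $Y(k)Y(\bar k)^\dagger=I$. Condition (i) then says that there is no jump across $\R$. Section~\ref{sec:local} provides local solutions everywhere except at the real vertices and at $\infty$.

Near these points, multiplying $Y$ by $\smat01{-1}0$ in alternate sectors makes the jumps diagonal. They are then solved by $\mathcal D^{\sigma_3}$ with $\mathcal D=\exp(\mathcal C-\mathcal C^*)$, where $\mathcal C$ is the Cauchy integral, over the nearby edges in $\C^+$, of the logarithm of the first diagonal entry. At a real vertex $p$ we have $\ln\mathcal D=\ii c\ln(k-p)+\ord(1)$ with $c$ real, so $\mathcal D^{\pm1}$ is bounded. At infinity, $\mathcal D=1+\ord(k^{-1}\ln k)$ by (J2), and the local solution is $\mathcal D^{\sigma_3}\ee^{-\ii t\theta\sigma_3}$ in $D_2$.

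The quotients of these local solutions define a holomorphic vector bundle of rank $2$ and degree $0$ on the sphere. Its sections are the row vector solutions $\mathbf y$ of the problem. If a section vanishes at $\infty$, then $\mathbf y(k)\mathbf y(\bar k)^\dagger$ is entire and tends to $0$. Then $\mathbf y=0$ on $\R$, and so $\mathbf y\equiv0$. By the Birkhoff--Grothendieck theorem the bundle is trivial. Hence $Y$ exists, is unique, and has the required symmetry. In $D_2$,
\begin{equation}\label{Yinf}
Y\ee^{\ii t\theta\sigma_3}=\Bigl(I+\frac1{2\ii k}\mat{*}{q_\as}{\bar q_\as}{*}+\ord(k^{-2})\Bigr)\mathcal D^{\sigma_3},\qquad k\to\infty.
\end{equation}

\subsection{A maximum principle}
Let $\{\chi_U\}$ be a partition of unity with $\operatorname{supp}\chi_U\subset\frac32U$ and $|\nabla^l\chi_U|\leq Cr_U^{-l}$ for $l=1,2$.

\begin{lemma}\label{lem:max}
Let $R_U\colon2U\cap\overline{\C^+}\to SL_2(\C)$ be holomorphic and unitary on $\R$. Suppose that $\|R_U^{-1}R_{U'}-I\|\leq\epsilon_U\leq C$ on all overlaps, and that $R_U=R_{U'}$ when $2U$ meets $\R$. For a unit row vector $\mathbf y$, put $\phi=\sum_U\chi_U|\mathbf yR_U|^2$. If $\phi$ is bounded (by any constant), then
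\[
\ln\phi(k)\leq C\sum_U\epsilon_U\min\Bigl(\frac{r_U}{\Im k},\frac{\Im k}{r_U}\Bigr).
\]
\end{lemma}

\begin{proof}
Near a point of $\operatorname{supp}\chi_U$ we have $\phi=\mathbf fH\mathbf f^\dagger$, where $\mathbf f=\mathbf yR_U$ is holomorphic and
\[
H=\sum_{U'}\chi_{U'}(R_U^{-1}R_{U'})(R_U^{-1}R_{U'})^\dagger.
\]
Here $C^{-1}\leq H\leq C$, and Cauchy's estimates give $|\nabla^lH|\leq C\epsilon_Ur_U^{-l}$ for $l=1,2$. With $\mathbf g=\mathbf f'+\mathbf f\,\partial H\,H^{-1}$,
\[
\partial\phi=\mathbf gH\mathbf f^\dagger,\qquad\partial\bar\partial\phi=\mathbf gH\mathbf g^\dagger+\mathbf f\,(\partial\bar\partial H-\partial H\,H^{-1}\bar\partial H)\,\mathbf f^\dagger.
\]
The Cauchy--Schwarz inequality then gives
\[
\partial\bar\partial\ln\phi\geq-C\sum_U\epsilon_Ur_U^{-2}\mathbf 1_{2U}.
\]
The function $\ln\phi$ is bounded above, and it vanishes on $\R$ away from finitely many points. By the maximum principle, it is at most a constant times the Green potential in $\C^+$ of the last sum. Since $\Im k'\leq Cr_U$ for $k'\in2U$, the potential of $r_U^{-2}\mathbf 1_{2U}$ at $k$ is at most $C\min(r_U/\Im k,\Im k/r_U)$.
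\end{proof}

\subsection{Conclusion}
We apply Lemma~\ref{lem:max} twice.

First take $R_U=YY_U^{-1}$. By Proposition~\ref{prop:local}(a),(c), the hypotheses hold with $\epsilon_U=C$, and $\phi$ is bounded by condition (iii) of the model problem. By \eqref{cover}, the sum in the lemma is uniformly bounded. Hence
\begin{equation}\label{Nbound}
N\coloneqq Y\ee^{\ii tG\sigma_3}=\ord(1)\quad\text{on all overlaps, uniformly in $x$ and $t$}.
\end{equation}

Next take $R_U=\Psi V_UY^{-1}$. This matrix is holomorphic, and it is unitary on $\R$ by (J1). On overlaps,
\[
R_U^{-1}R_{U'}=N\bigl(\ee^{-\ii tG\sigma_3}V_U^{-1}V_{U'}\ee^{\ii tG\sigma_3}\bigr)N^{-1}.
\]
By \eqref{Nbound}, we may take for $\epsilon_U$ the bounds in Proposition~\ref{prop:local}(b).

We check that $\phi$ is bounded. Near the real vertices this is clear. For large $k\in D_2$, we have $\Psi V^eY^{-1}=m\,(Y\ee^{\ii t\theta\sigma_3})^{-1}$, which is bounded, and this matrix continues across $\gamma_0$ by the same formula to a bounded matrix in $D_1$. The estimate following \eqref{VVe} shows that replacing $V^e$ by $V$ away from $\gamma_0$ keeps it bounded. Along the ray $\arg k=\pi/4$ this replacement is exponentially small.

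On that ray, for large $k$, all the $R_U$ equal a single matrix $R$. Put $\Delta=q-q_\as$. By (J3) and \eqref{Yinf},
\[
R\to I,\qquad R_{12}=\frac\Delta{2\ii k}+\mathrm o(k^{-1}),\qquad R_{21}=\frac{\bar\Delta}{2\ii k}+\mathrm o(k^{-1}).
\]
Suppose $\Delta\neq0$ and take $\mathbf y=(1,-\Delta/|\Delta|)/\sqrt2$. Since $\det R=1$, we have $|R_{11}|^2+|R_{22}|^2\geq2+\ord(k^{-2})$. Therefore
\[
\phi=|\mathbf yR|^2\geq1+\frac{|\Delta|}{2\Im k}+\mathrm o(k^{-1}).
\]
Comparing this with Lemma~\ref{lem:max} and letting $k\to\infty$, we obtain
\[
|q-q_\as|\leq C\sum_U\epsilon_Ur_U.
\]

It remains to bound this sum. Let $\tau=t^{-1/(n+1)}$. By \eqref{cover} and \eqref{T}, the overlaps of regular discs contribute at most
\[
C\sum_{r=2^l\leq1}r\,\ee^{-c(r/\tau)^{n+1}}+C\sum_{r=2^l\geq1}r\,\ee^{-ctr^2}\leq C\tau.
\]
The special discs and their neighbors are bounded in number, and their radii are bounded. Since $n+1\geq3$, each of them contributes at most
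\[
Cr_U\min\bigl(1,(r_U/\tau)^{-(n+1)/3}\bigr)\leq C\tau.
\]
Thus $|q-q_\as|\leq Ct^{-1/(n+1)}$, uniformly in $x$. The last assertion of the theorem is Lemma~\ref{lem:degenerate}.\qed

\end{document}
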